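\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{\operatorname{odd}}

\title{Gallai's path decomposition in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Gallai from 1968 asserts that $\lceil \frac n2\rceil$ paths suffice to partition the edges of a connected graph with $n$ vertices. We prove it for all regular graphs whose degree exceeds an absolute constant. In fact, $\lfloor \frac n2\rfloor$ paths suffice for every such graph other than a complete graph of odd order.
\end{abstract}

\section{Introduction}

A \emph{path decomposition} of a graph $G$ is a family of paths that contains each edge of $G$ exactly once. Gallai's conjecture~\cite{Lov68} is that a connected graph with $n$ vertices always has one with at most $\lceil \frac n2\rceil$ paths. The general bound $\lfloor \frac{2n}3\rfloor$ is due to Dean and Kouider~\cite{DK} and to Yan~\cite{Yan}. Most classes for which the conjecture is known are of two kinds. In the first, the vertices of even degree induce a very restricted subgraph~\cite{Lov68,Pyb,Fan,BS}. In the second, the graph itself is sparse: it has maximum degree at most $5$~\cite{BP}, is planar, as in the theorem of Blanch\'e, Bonamy and Bonichon~\cite{BBB}, or has no $K_5$-minor~\cite{ZLH}. At the other extreme, Glock, K\"uhn and Osthus~\cite{GKO} treated dense quasirandom graphs, and Gir\~ao, Granet, K\"uhn and Osthus~\cite{GGKO} obtained $\frac n2+o(n)$ paths when the minimum degree is linear in $n$.

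Regular graphs of odd degree were settled by Lov\'asz~\cite{Lov68}. Those of large even degree belong to neither kind, since they have no vertex of odd degree and no vertex of small degree. Favaron and Kouider~\cite{FK} settled degree $4$. Botler and Jim\'enez~\cite{BJ} settled the $2k$-regular graphs that have girth at least $2k-2$ and two disjoint perfect matchings.

We settle all large degrees, with no assumption on the order or the structure of the graph.

\begin{thm}\label{thm:ceil}
There is a constant $d_0$ such that every connected $d$-regular graph with $n$ vertices and $d\ge d_0$ has a decomposition into at most $\lceil \frac n2\rceil$ paths.
\end{thm}

The proof also decides when the rounding is needed. Bonamy and Perrett~\cite{BP} asked whether $\lfloor \frac n2\rfloor$ paths suffice for all connected graphs except the \emph{odd semi-cliques}, which arise from $K_{2k+1}$ by removing fewer than $k$ edges. A regular odd semi-clique is complete, so the next statement answers their question for our class.

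\begin{thm}\label{thm:floor}
There is a constant $d_0$ such that every connected $d$-regular graph with $n$ vertices and $d\ge d_0$, other than a complete graph of odd order, has a decomposition into at most $\lfloor \frac n2\rfloor$ paths.
\end{thm}

When a clique is excluded, we obtain a smaller bound.

\begin{thm}\label{thm:turan}
Let $r\ge2$ and $\eta>0$. For all sufficiently large even $d$, every $K_{r+1}$-free $d$-regular graph with $n$ vertices has a decomposition into at most $(1-\frac1r+\eta)\frac n2$ paths.
\end{thm}

The constant is optimal, since a regular complete $r$-partite graph needs at least $\frac d2=(1-\frac1r)\frac n2$ paths. We do not compute $d_0$, and our arguments do not reach small even degrees or the conjecture for arbitrary graphs.

To prove Theorem~\ref{thm:floor}, we take a counterexample and remove its \emph{pockets}, which are near-cliques attached to the rest of the graph by few edges. We show that two configurations cannot occur in the reduced graph (Lemma~\ref{lem:conf}, in Sections~\ref{sec:prop} and~\ref{sec:cii}): it cannot send many edges to the pockets, and it cannot be almost covered by near-cliques. In both cases we save paths by joining paths that span different near-cliques. In Section~\ref{sec:weights} we bound the number of paths needed for any regular graph of large even degree in terms of a weighting of its vertices (Lemma~\ref{lem:weights}). This gives Theorem~\ref{thm:turan}, and it handles the reduced graphs with neither configuration (Lemma~\ref{lem:last}, in Section~\ref{sec:none}).

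Section~\ref{sec:weights} builds on the work of Montgomery, M\"uyesser, Pokrovskiy and Sudakov~\cite{MMPS}, who decompose all but $o(nd)$ edges of a $d$-regular graph into paths of length about $d$. We take from them the scheme of building short paths across a random partition and joining them in rounds through unused vertices. We adapt it so as to go below $\frac n2$ paths and to cover every edge. For the latter we push the remaining edges towards a small random set of vertices, an idea from iterative absorption (see~\cite{BKLO}).

\section{Preliminaries}

Graphs are finite and simple unless they are called multigraphs. A vertex is \emph{odd} or \emph{even} according to its degree. We write $\odd(H)$ for the number of odd vertices of $H$, $\Delta(H)$ for its maximum degree, and $p(H)$ for the least size of a path decomposition of $H$. For sets of vertices $S,T$, we write $e(S,T)$ for the number of edges between $S$ and $T$, and $c(S)$ for the number of edges leaving $S$.

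We use K\H{o}nig's edge-coloring theorem, Tur\'an's theorem and the local lemma. We also use Ore's theorem~\cite{Ore}: in a graph with $N$ vertices and minimum degree at least $\frac{N+1}2$, any two vertices are the ends of a Hamilton path. The other results we need are the following.

\begin{thm}[\cite{Lov68}]\label{thm:lovasz}
A graph with $N$ vertices, of which $g$ are even, has a decomposition into at most $\frac{N+g}2\le N$ paths.
\end{thm}

The general case follows from the case $g=0$ by attaching a leaf to each even vertex.

\begin{thm}[\cite{GKO}]\label{thm:gko}
There is $\gamma_0>0$ such that every graph $H$ with a sufficiently large number $N$ of vertices and minimum degree at least $(1-\gamma_0)N$ satisfies
\[
p(H)\le\max\left\{\tfrac{\odd(H)}2,\ \left\lceil\tfrac{\Delta(H)+1}2\right\rceil\right\}.
\]
\end{thm}

\begin{thm}[\cite{GGKO}]\label{thm:ggko}
Let $\beta>0$ and let $N$ be sufficiently large. Let $H$ have $N$ vertices and minimum degree at least $\beta N$, and suppose that $e(S,T)\ge\beta|S||T|$ for every partition $S,T$ of $V(H)$. Then $p(H)\le\frac12\max\{\odd(H),\Delta(H)\}+\beta N$.
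\end{thm}

These are special cases of the published statements, which concern almost regular lower-regular graphs and weakly quasirandom graphs respectively.

Given a set $T$ of \emph{terminals} in a multigraph, a \emph{$T$-path} joins two distinct terminals and contains no other terminal.

\begin{thm}[Lov\'asz~\cite{Lov76}, Cherkassky~\cite{Che}]\label{thm:lc}
Suppose that all vertices outside $T$ are even. For $t\in T$, let $\lambda(t)$ be the minimum of $c(S)$ over the sets $S$ with $S\cap T=\{t\}$. Then there are $\frac12\sum_{t\in T}\lambda(t)$ edge-disjoint $T$-paths.
\end{thm}

We use the bounded differences inequality~\cite{McD} in the form
\begin{equation}\label{eq:bd}
\Pr\big(|X-\mathbb E X|\ge x\big)\le 2e^{-x^2/(8M)}.
\end{equation}
It holds if $X$ is a function of $M$ independent variables and changing one of them changes $X$ by at most $2$. It also holds if $X$ is a function of independent uniform permutations with $M$ entries in total and a transposition changes $X$ by at most $2$.

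We fix the constants
\[
\gamma=\min\{\gamma_0/3,\ 1/100\},\qquad \alpha=\gamma/100,\qquad \eps=\alpha^2.
\]
From now on, $d$ is even and sufficiently large. A \emph{counterexample} is a connected $d$-regular graph $G\ne K_{d+1}$ with $n$ vertices and $p(G)>\frac n2$.

A \emph{pocket} of $G$ is a non-empty set $B$ of vertices with $|B|\le(1+\gamma)d$ and $c(B)\le\gamma d$. We fix an inclusion-maximal family of disjoint pockets, possibly empty, and delete them to obtain the \emph{reduced graph} $G^*$. We denote by $n^*$ its number of vertices, and by $D$ the number of edges between $G^*$ and the deleted pockets.

In a graph of maximum degree at most $d$, a \emph{core} is a non-empty set $C$ of at most $d$ vertices, each of which has at least $(1-2\eps)d$ neighbors in $C$. Thus $|C|\ge(1-2\eps)d$, and at most $2\eps d$ edges leave $C$ at each of its vertices.

\section{Properties of a counterexample}\label{sec:prop}

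This section and the following one are devoted to the next lemma. Its three assertions are Lemmas~\ref{lem:reduce}, \ref{lem:ci} and~\ref{lem:cii}.

\begin{lem}\label{lem:conf}
The reduced graph of a counterexample satisfies $p(G^*)>\frac{n^*}2+\frac D4$, and it has neither of the following configurations:
\begin{itemize}
\item $(C_I)$: at least $\eps^2n^*$ edges to the pockets, that is, $D\ge\eps^2n^*$;
\item $(C_{II})$: a family of disjoint cores covering at least $(1-21\eps)n^*$ vertices.
\end{itemize}
\end{lem}

\subsection{Reduction of the pockets}

\begin{lem}\label{lem:reduce}
The reduced graph of a counterexample satisfies $p(G^*)>\frac{n^*}2+\frac D4$. In particular, $n^*>0$.
\end{lem}

We first decompose a single pocket.

\begin{claim}\label{clm:pocket}
A pocket $B$ of a $d$-regular graph $G$ has at least $d+1$ vertices. The graph $G[B]$ has a decomposition into at most $\frac d2+1$ paths in which each edge $e$ leaving $B$ is assigned its own path $Q_e$, starting at the end of $e$ in $B$.
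\end{claim}

\begin{proof}
Put $c=c(B)$. If $|B|\le d$, then $c\ge|B|(d+1-|B|)\ge d$, which is false.

Choose distinct vertices $t_e\in B$, one for each edge $e$ leaving $B$, all without neighbors outside $B$. For each $e$ in turn, remove from $G[B]$ a Hamilton path $Q_e$ from the end of $e$ to $t_e$. Ore's theorem applies each time, as all degrees stay at least $(1-3\gamma)d$.

A vertex with $j$ neighbors outside $B$ starts with degree $d-j$ and loses $2c-j$ edges, except that each $t_e$ loses one edge fewer. So the remaining graph has $c$ vertices of degree $d-2c+1$, and its other vertices have degree $d-2c\ge(1-3\gamma)|B|$. By Theorem~\ref{thm:gko}, it has a decomposition into at most $\frac d2-c+1$ paths.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
If $V(G)$ is a pocket, then $p(G)\le\frac d2+1\le\frac n2$, since $n\ge d+2$. So every pocket $B$ is a proper subset of $V(G)$. As $G$ is connected and $d$ is even, we have $c(B)\ge2$.

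Take a minimum path decomposition $\mathcal P$ of $G^*$, together with the decompositions of the pockets given by Claim~\ref{clm:pocket}. We insert the missing edges while decreasing the number of paths.

If an edge $e$ joins two pockets, we concatenate it with its two assigned paths, which saves one path. If $e$ joins a pocket to a vertex $v$ of $G^*$, we add it to $Q_e$ and call the result a \emph{tail at $v$}. There are $D$ tails. We save at least half a path per tail, in three steps.

\begin{enumerate}
\item At each vertex $v$, form as many disjoint pairs of tails from different pockets as possible, and concatenate each pair. The unpaired tails at $v$ all come from one pocket $B$. If there are at least two of them, then by maximality every pair contains a tail from $B$. In that case there are at most $2\gamma d$ tails at $v$, so $v$ lies on at least $(1-2\gamma)\frac d2>\gamma d$ paths of $\mathcal P$.

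\item If the number of tails at $v$ is odd, then $v$ is odd in $G^*$. Give one unpaired tail to a path of $\mathcal P$ that ends at $v$. Whenever a path receives two tails from the same pocket in this step, take one of them back and leave it as a path of its own.

\item An even number of tails at $v$ have not yet been considered. Split them into pairs. Give each pair to a path of $\mathcal P$ that contains $v$ and has not yet received a tail from the same pocket. Such a path exists, because a pocket has at most $\gamma d$ tails.
\end{enumerate}

Now cut each path of $\mathcal P$ at every vertex where it received a pair, allowing a piece to be a single vertex, and attach one tail of the pair to each side. Attach also the tails kept in Step~2. A piece gets at most one tail at each end, and if it gets two, they come from different pockets. So the results are paths.

Each pair of Steps~1 and~3 saves one path. So does each tail kept in Step~2, and at least half of the tails of that step are kept. Hence
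\[
p(G)\le p(G^*)+\sum_B\Big(\frac d2+1-\frac{c(B)}2\Big).
\]
Since $|B|\ge d+1$ and $c(B)\ge2$, the term for $B$ is at most $\frac{|B|}2-\frac{c(B)}4$. Therefore $\frac n2<p(G)\le p(G^*)+\frac{n-n^*}2-\frac D4$.
\end{proof}

\subsection{Configuration $(C_I)$}

\begin{lem}\label{lem:ci}
The reduced graph of a counterexample does not have configuration $(C_I)$.
\end{lem}

In this configuration the pockets save so many paths that a rough bound on $p(G^*)$ is enough. We obtain one in the manner of Donald~\cite{Don}, Dean and Kouider~\cite{DK}, and Harding and McGuinness~\cite{HM}: we apply the construction of Lov\'asz and then break the cycles it creates. We recall that construction first.

\begin{claim}[\cite{Lov68}]\label{clm:star}
Let $x$ be a vertex with exactly $k$ even neighbors in a graph $H$, and obtain $H'$ by deleting the $k$ edges from $x$ to these neighbors. Then $H$ has a decomposition into $p(H')$ paths and cycles, with at most $\frac k2$ cycles, all of which contain $x$.
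\end{claim}

\begin{proof}
Take a minimum path decomposition of $H'$. Each $y\in N_H(x)$ is odd in $H'$, so we can choose a path $P_y$ that ends at $y$. If $P_y$ contains $x$, let $\varphi(y)$ be the vertex just before $x$ when $P_y$ is read from $y$. The map $\varphi$ is injective and takes its values in $N_{H'}(x)$. So the sequences $a,\varphi(a),\varphi^2(a),\dots$ that start at the $k$ even neighbors are disjoint and without repetition, and each stops at a vertex $y$ with $x\notin P_y$.

For every term $y$ of these sequences, add $xy$ to $P_y$, and remove $x\varphi(y)$ from $P_y$ if $\varphi(y)$ is defined. Each edge of $H$ is now covered once. A path that contained $x$ is still a path. A path that avoided $x$ is still a path unless it was extended at both ends, in which case it is a cycle through $x$.
\end{proof}

\begin{claim}\label{clm:cycles}
For every integer $L\ge1$, a union of $s$ edge-disjoint cycles with a common vertex has a decomposition into at most $s+s/L+4^LL$ paths.
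\end{claim}

\begin{proof}
We show that among any $4^LL$ of the cycles, either two can be decomposed into two paths, or $L$ can be decomposed into $L+1$ paths. The claim follows by using this repeatedly and splitting each cycle left at the end into two paths.

Assume that the first outcome fails. We build a path $R=(x_0,\dots,x_t)$ whose edges come from $t$ distinct cycles, such that $x_t$ lies on at least $4^{L-t}L$ other cycles. Start at the common vertex. For $t<L$, choose on each of these other cycles $C$ a neighbor $y_C$ of $x_t$. The vertices $y_C$ are distinct, so we may keep $M\ge3\cdot4^{L-t-1}L$ cycles with $y_C\notin R$.

If two of them satisfied $y_C\notin C'$ and $y_{C'}\notin C$, then exchanging the edges $x_ty_C$ and $x_ty_{C'}$ would turn both into paths. Hence some $y_C$ lies on at least $\frac{M-1}2\ge4^{L-t-1}L$ of the other kept cycles, and we take it as $x_{t+1}$. When $t=L$, the $L$ cycles used split into $R$ and $L$ further paths.
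\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ci}]
Suppose that $D\ge\eps^2n^*$. Put $L=\lceil16/\eps^2\rceil$ and $K=2\cdot4^LL^2$. Starting from $G^*$, as long as some vertex has $k\ge K$ even neighbors, delete the $k$ edges to these neighbors. Each step decreases the number of even vertices by at least $k-1\ge\frac k2$, so at most $2n^*$ edges are deleted in all. By Claims~\ref{clm:star} and~\ref{clm:cycles}, undoing a step increases $p$ by at most $\frac k{2L}+4^LL\le\frac kL$.

In the final graph, every vertex has fewer than $K$ even neighbors. So its even vertices have total degree at most $Kn^*$, and their total degree in $G^*$ is at most $(K+4)n^*$. At most $2D/d$ vertices have degree less than $\frac d2$ in $G^*$. Hence the final graph has at most $2(D+(K+4)n^*)/d$ even vertices. By Theorem~\ref{thm:lovasz},
\[
p(G^*)\le\frac{n^*}2+\frac{D+(K+4)n^*}d+\frac{2n^*}L\le\frac{n^*}2+\frac D4,
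\]
since $2n^*/L\le D/8$ and $d$ is large. This contradicts Lemma~\ref{lem:reduce}.
\end{proof}

\section{Configuration $(C_{II})$}\label{sec:cii}

We now prove the last assertion of Lemma~\ref{lem:conf}.

\begin{lem}\label{lem:cii}
The reduced graph of a counterexample does not have configuration $(C_{II})$.
\end{lem}

Throughout this section, we suppose that $C_1,\dots,C_m$ are disjoint cores of $G^*$ covering at least $(1-21\eps)n^*$ vertices. Let $V_0$ be the set of the other vertices of $G^*$. Using Lemma~\ref{lem:ci}, we have
\begin{equation}\label{eq:sizes}
|V_0|\le22\eps md,\qquad D\le\eps md,\qquad n^*\ge(1-2\eps)md.
\end{equation}
An edge of $G^*$ is \emph{inner} if both its ends lie in the same core, and \emph{outer} otherwise.

Each core needs about $\frac d2$ paths. We save a fixed proportion of these with paths that span two cores, and we show that the outer edges cost less than this saving.

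\subsection{Links between cores}

A \emph{link} is a path between two distinct cores in the multigraph obtained from $G^*$ by contracting each core. Since $G^*$ contains no pocket, there are many links.

\begin{claim}\label{clm:links}
There are at least $\gamma md/10$ edge-disjoint links such that each core is an end of at most $\gamma d$ of them.
\end{claim}

\begin{proof}
Choose an even integer $h$ with $\gamma d/2\le h\le\gamma d$. In $G$, contract each core, and contract the union of the deleted pockets to one vertex $t_0$. If there is no pocket, let $t_0$ be an isolated vertex. For each $i\ge1$, add a vertex $t_i$ joined to $C_i$ by $h$ parallel edges. All degrees are even. We apply Theorem~\ref{thm:lc} with $T=\{t_0,\dots,t_m\}$.

Let $S_i$ be an inclusion-minimal set attaining $\lambda(t_i)$. These sets are disjoint, because
\[
c(S_i\setminus S_j)+c(S_j\setminus S_i)\le c(S_i)+c(S_j)
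\]
shows that $S_i\setminus S_j$ also attains $\lambda(t_i)$.

Suppose that $i\ge1$ and $\lambda(t_i)<h$. Then $S_i$ contains $C_i$ and no other core. It therefore gives a set $S$ with $C_i\subseteq S\subseteq C_i\cup V_0$ that is left by fewer than $\gamma d$ edges of $G$. By the maximality of our family of pockets, $|S|>(1+\gamma)d$, and so $|S\cap V_0|>\gamma d$. By~\eqref{eq:sizes}, this happens for at most $22\eps m/\gamma\le m/2$ indices.

Thus there are at least $mh/4\ge\gamma md/8$ edge-disjoint $T$-paths. At most $D\le\eps md$ of them end at $t_0$. The others, with their terminals removed, are the required links.
\end{proof}

\subsection{Routes and sweeps}

We choose the paths of our decomposition one after another. An edge is \emph{free} as long as it lies in no chosen path.

A \emph{route} is a sequence of vertex-disjoint paths of positive length, made of outer edges, such that the last vertex of each path and the first vertex of the next lie in the same core. We also require that a route has at most $d/10$ vertices in each core. Every path of the contracted multigraph gives a route. We use two operations.

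\begin{itemize}
\item To \emph{complete} a route, we turn it into a single path. Consecutive ends $b,b'$ are joined by two free edges $by,yb'$, where the \emph{middle} $y$ lies in their core and has been a middle fewer than $4\eps d$ times before.

\item Call $z\in V_0$ \emph{tied} to $C_i$ if more than $\frac d2$ edges between $z$ and $C_i$ are currently free. Let $P$ be a chosen path that meets $C_i$ only in its end $b$. To \emph{sweep} $C_i$ with $P$, we extend $P$ beyond $b$ along free edges. The new vertices are exactly the other vertices of $C_i$ and the vertices tied to $C_i$ that are not yet on $P$. The new end is a vertex of $C_i$ at which no earlier sweep ended.
\end{itemize}

\begin{claim}\label{clm:ops}
Suppose that only routes made of free edges are completed, and that each core is swept at most $\gamma d$ times. Then both operations can always be carried out, and each vertex of a core keeps at least $(1-3\gamma)d$ free inner edges.
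\end{claim}

\begin{proof}
A vertex of a core loses at most $2\eps d$ inner edges as an end $b$ or $b'$, at most $8\eps d+2$ as a middle, and at most $2\gamma d$ in sweeps. This gives the last assertion. So any two vertices of a core always have at least $(1-6\gamma)d$ common neighbors along free inner edges.

At most $2\eps d^2$ outer edges meet a core, so at most $\eps d^2$ joins take place in it. Hence at most $d/4$ of its vertices are no longer allowed as middles. The current route, with the middles chosen so far, has at most $d/5$ vertices in the core. So a middle is always available.

For a sweep, first fix the new end. Let $z_1,\dots,z_s$ be the tied vertices outside $P$, and note that $s\le4\eps d$. Choose two free edges from each $z_j$ to $C_i$, with all their ends in $C_i$ distinct, and different from $b$ and from the new end. Starting at $b$, chain these $s$ short paths through further distinct common neighbors. This uses at most $12\eps d+1$ vertices of $C_i$. Ore's theorem then gives a path of free edges from the last of these vertices, through the rest of $C_i$, to the new end.
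\end{proof}

\subsection{Counting the paths}

\begin{proof}[Proof of Lemma~\ref{lem:cii}]
We decompose $G^*$ in three stages.

\medskip\noindent\textbf{The links.}
Take $\Lambda\ge\gamma md/10$ links as in Claim~\ref{clm:links}. Let $h_i\le\gamma d$ of them end at $C_i$, so that $\sum_i h_i=2\Lambda$. First complete all their routes. Then use each resulting path to sweep the two cores at its ends.

Consider a vertex that lies in $C_i$ or is still tied to $C_i$. It lies on all $h_i$ paths that swept $C_i$, and it is an end of at most one of them. So it now has at most $d-2h_i+1$ free edges.

Call $v\in V_0$ a \emph{satellite} of $C_i$ if at least $\alpha d$ edges between $v$ and $C_i$ are now free. A core has at most $2\eps d^2/(\alpha d)=2\alpha d$ satellites. We set aside the free edges between each core and its satellites.

\medskip\noindent\textbf{The other outer edges.}
We partition the remaining free outer edges into routes.

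\begin{itemize}
\item Color the edges between different cores greedily, so that each color is a matching with at most $d/10$ edges at each core. For a given edge, at most $4\eps d$ colors are excluded by adjacent edges, and at most $21\eps d$ colors are full at each of its two cores. So $50\eps d$ colors suffice. After the cores are contracted, each color splits into at most $m$ trails, and each trail gives a route.

\item Fix a core $C_i$. For each $v\in V_0$ that is not a satellite of $C_i$, pair the edges between $v$ and $C_i$ into paths of length $2$, leaving at most one edge. Color these paths greedily, so that each color consists of at most $d/20$ vertex-disjoint paths. At most $\alpha d/2+4\eps d$ colors are excluded by intersections and at most $21\eps d$ are full, so $\alpha d$ colors suffice. Each color, in any order, is a route.

\item After the cores are contracted, the edges that are left form a simple graph with $|V_0|+m$ vertices. By Theorem~\ref{thm:lovasz}, they give at most $|V_0|+m$ routes.
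\end{itemize}

We complete all these routes. By~\eqref{eq:sizes}, this yields at most $(72\eps+\alpha)md+m\le2\alpha md$ paths.

\medskip\noindent\textbf{The cores.}
The free edges now form edge-disjoint graphs $H_1,\dots,H_m$, where $H_i$ consists of the free inner edges of $C_i$ and the edges set aside for $C_i$. The vertex set of $H_i$ is $C_i$ together with its satellites. So $H_i$ has between $d/2$ and $2d$ vertices, minimum degree at least $\alpha d$, and maximum degree at most $d-2h_i+1$.

We check that Theorem~\ref{thm:ggko} applies with $\beta=\alpha/5$. Let $S,T$ partition $V(H_i)$, with $|S\cap C_i|\le\frac d2$. By Claim~\ref{clm:ops}, each vertex of $S\cap C_i$ has at least $2d/5$ neighbors in $T$. If $|S\cap C_i|\ge\alpha d/2$, then $e(S,T)\ge\beta d^2\ge\beta|S||T|$. Otherwise, every vertex of $S$ has at least $\alpha d/2\ge\beta|T|$ neighbors in $T$.

Let $o_i$ be the number of vertices of $C_i$ that are odd in $G^*$ or are ends of paths of the second stage. Then $\sum_i o_i\le D+4\alpha md\le5\alpha md$, and $\odd(H_i)\le2\alpha d+h_i+o_i$. Hence
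\[
p(H_i)\le\tfrac12(d-2h_i+1+o_i)+\alpha d .
\]
Adding up the three stages and using~\eqref{eq:sizes}, we obtain
\[
p(G^*)\le\Lambda+2\alpha md+\sum_i p(H_i)\le\frac{md}2-\Lambda+6\alpha md\le\Big(\frac12-\eps\Big)md\le\frac{n^*}2 .
\]
This contradicts Lemma~\ref{lem:reduce}.
\end{proof}

This completes the proof of Lemma~\ref{lem:conf}.

\section{Decompositions from vertex weights}\label{sec:weights}

In this section $G=(V,E)$ is any $d$-regular graph with $n$ vertices, not necessarily connected. For a weighting $w:V\to[0,2]$, write $w(S)=\sum_{v\in S}w(v)$. A neighbor $a'$ of a vertex $a$ is \emph{good} for $a$ if $w(N(a)\cup N(a'))\ge d$.

\begin{lem}\label{lem:weights}
Let $\eta>0$, and let $d$ be even and sufficiently large in terms of $\eta$. If every vertex has at least $\eta d$ good neighbors, then $p(G)\le\frac12w(V)+\eta n$.
\end{lem}

We build at most $\frac d2$ edge-disjoint forests of paths, and we join the paths of each forest until about $w(V)/d$ are left. We then cover all other edges with $o(n)$ paths. Asymptotic notation refers to $d\to\infty$ with $\eta$ fixed, and it is uniform in $G$ and $w$. Put
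\[
q=\lceil d^{1/100}\rceil,\qquad k=q^{10},\qquad \rho=53q^3,\qquad t=\frac d{2k}.
\]

\subsection{Layers}

We will partition $V$ into \emph{layers} $L_i$, for $i\in\mathbb Z_{2k}$. The \emph{level} of $L_i$, and of its vertices, is $i$ modulo $k$. So each level consists of two layers.

Consider the sequence $Q=(0,\rho+1,-1,\rho+2,-2,\dots)$, stopped when the absolute differences of consecutive terms are $\rho+1,\rho+2,\dots,k-\rho-1$. Its terms are distinct modulo $k$, and none is congruent to any of $1,\dots,\rho$. For $0\le g<k$, let $\Pi_g$ be the path in $\mathbb Z_{2k}$ formed by $Q+g$ followed by the reverse of $Q+g+k$. This variant of Walecki's construction has two properties:
\begin{itemize}
\item both ends of $\Pi_g$ have level $g$, and $\Pi_g$ avoids the levels $g+1,\dots,g+\rho$;
\item two distinct layers are consecutive on exactly one $\Pi_g$, unless their levels differ by one of $\pm1,\dots,\pm\rho$, in which case they are consecutive on none.
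\end{itemize}
We call an edge \emph{spare} if the levels of its ends differ by one of $\pm1,\dots,\pm\rho$.

Each vertex now makes the following independent random choices. It picks a uniform layer, and it joins a set $U$ with probability $1/q$. If it joins $U$, it is declared \emph{absent} from each index $g$ with probability $1/q^2$. A vertex $v$ is \emph{absent towards} a layer if, for some $g$ from which $v$ is absent, this layer is consecutive to the layer of $v$ on $\Pi_g$.

\begin{claim}\label{clm:random}
The choices can be made so that the following hold.
\begin{enumerate}[label=\upshape(\alph*)]
\item For all $v,i,g$, the numbers of neighbors of $v$ in $L_i$, in $L_i\cap U$, and in $L_i$ and absent from $g$, are within $d^{0.6}$ of $t$, $t/q$ and $t/q^3$ respectively. Moreover, $v$ has at least $\eta t/2$ good neighbors in $L_i$.
\item If $S=N(a)$, or $S=N(a)\cup N(a')$ with $aa'\in E$, then $w(S\cap L_i)$ is within $d^{0.6}$ of $w(S)/(2k)$ for all $i$.
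\item Each vertex is absent towards at most $4k/q^2$ layers. Two distinct vertices at distance at most $2$ are both absent towards at most $4k/q^4$ layers.
\end{enumerate}
\end{claim}

\begin{proof}
The quantities in (a) and (b) depend on the choices of at most $2d$ vertices. Once the layers and $U$ are fixed, those in (c) depend on at most $2k$ absence variables, and their means are at most half of the stated bounds. In all cases one variable has effect at most $2$. By~\eqref{eq:bd}, each requirement fails with probability at most $e^{-q}$. Each involves only vertices within distance $2$ of one vertex, so it is mutually independent of all but $d^{O(1)}$ of the others. The local lemma applies.
\end{proof}

Fix such choices. Summing (a) and (b) over all neighborhoods gives
\begin{equation}\label{eq:global}
|U|\le\frac{2n}q\qquad\text{and}\qquad w(L_i)\le\frac{w(V)+o(n)}{2k}.
\end{equation}

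An edge between consecutive layers of $\Pi_g$ is \emph{reserved} if one of its ends is absent from $g$. Every reserved edge meets $U$. By (a) and (c), the graph of reserved edges has the following properties:
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item each vertex outside $U$ has degree $(1+o(1))d/q^3$;
\item each vertex of $U$ has degree $O(d/q^2)$;
\item any two vertices of $U$ have $O(d/q^4)$ common neighbors outside $U$.
\end{enumerate}

\subsection{Forests}

Put $s=\lfloor(1-q^{-3})t+2d^{0.6}\rfloor$. Then $s\le t$, and so $ks\le\frac d2$.

\begin{claim}\label{clm:forests}
There are edge-disjoint forests $F_{g,c}$, for $0\le g<k$ and $1\le c\le s$, without reserved edges, such that each component of $F_{g,c}$ is a path that follows $\Pi_g$ from its first layer to its last. All but at most $ne^{-q}$ vertices are incident with $O(d/q^5)$ edges that are neither reserved nor in a forest.
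\end{claim}

\begin{proof}
Take two consecutive layers of $\Pi_g$ and remove the vertices absent from $g$. By Claim~\ref{clm:random}(a), the bipartite graph between them has all its degrees between $s-4d^{0.6}$ and $s$. Color its edges properly with $s$ colors, and permute the colors uniformly at random. Do this independently for all such pairs of layers. Among the paths formed by color $c$ along $\Pi_g$, let $F_{g,c}$ consist of those that reach both ends of $\Pi_g$.

Say that $v$ \emph{fails} for $(g,c)$ if it lies in a layer of $\Pi_g$, is not absent from $g$, and does not lie in $F_{g,c}$. When we follow color $c$ from $v$ in both directions, each step uses a new permutation. So $v$ fails with probability at most $2k\cdot4d^{0.6}/s=O(q^{-20})$.

The permutations have at most $kd$ entries in total, and a transposition changes the number of failures of $v$ by at most $2$. By~\eqref{eq:bd}, the probability that $v$ has more than $d/q^5$ failures is at most $e^{-q}$. Fix an outcome in which this happens for at most $ne^{-q}$ vertices.

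An edge at $v$ that is neither reserved nor in a forest is spare, or lies inside a layer, or is one of at most two edges lost in a failure of $v$. There are $O(\rho t)=O(d/q^7)$ edges of the first two kinds.
\end{proof}

\subsection{Joining the paths}

\begin{claim}\label{clm:join}
By adding spare edges, the components of the forests $F_{g,c}$ can be combined into at most $\frac12w(V)+o(n)$ edge-disjoint paths with all their ends in $U$.
\end{claim}

\begin{proof}
Let $X_g$ be the union of the levels $g+1,\dots,g+q$. For $1\le j\le52$, let $Y_g^j$ be the union of the levels $g+jq^3+1,\dots,g+(j+1)q^3$. These sets are disjoint from each other and from the forests $F_{g,c}$.

Each vertex of level $g$ has at least $\eta qt\ge3s$ good neighbors in $X_g$. Select $3s$ of them. Each vertex of $X_g$ has at most $3s$ neighbors of level $g$. By K\H{o}nig's theorem, the selected edges split into $3s$ matchings that each cover level $g$. Give a different matching to each forest $F_{g,c}$. In this way each end $a$ of a path of the forest gets its own good neighbor $a'\in X_g$. We call $a$ and $a'$ the \emph{ports} of this end.

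We treat the forests one at a time, each in $51$ rounds. In round $j$ for $F_{g,c}$, put $Y=Y_g^j$ and repeat the following step for as long as possible. Find ends $a,b$ of different paths, and a vertex $y\in Y$ not yet in this forest, such that $y$ is joined by unused edges to a port of $a$ and to a port of $b$. Join the two paths through $y$, adding the edge $aa'$ or $bb'$ if the port $a'$ or $b'$ is used.

An edge from a port to $Y_g^j$ is spare, and it goes up by more than $q$ and at most $\rho$ levels. So it is in none of the matchings, and it can have been used before only with the same vertex as a port. A vertex is a port in at most $(q+1)t$ forests, and in each it uses at most one such edge. Hence
\begin{equation}\label{eq:used}
\text{at most $(q+1)t$ edges from any given port to $Y_g^j$ are already used.}
\end{equation}

Suppose that a round starts with $m_0$ paths and stops with $m_1$ paths. Choose one end $a$ of each of these $m_1$ paths, and put $S_a=(N(a)\cup N(a'))\cap Y$. The set $Y$ consists of $2q^3$ layers and $a'$ is good for $a$, so Claim~\ref{clm:random}(b) gives $w(S_a)\ge(1-o(1))\,2q^3t$.

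Remove from $S_a$ the vertices joined to $a$ or $a'$ by a used edge. By~\eqref{eq:used}, there are $O(qt)$ of them. Remove also the vertices added to the forest in this round. There are at most $m_0$ of these in $Y$, and each lies in $O(qt)$ of the sets $S_a$, because it has $O(qt)$ neighbors in the levels $g,\dots,g+q$. The sets that remain are disjoint, since otherwise another join would be possible. Thus
\[
(1-o(1))\,2q^3t\,m_1\le w(Y)+O(qt\,m_0).
\]
By~\eqref{eq:global}, this gives
\[
m_1\le\frac{w(V)+o(n)}d+O\Big(\frac{m_0}{q^2}\Big).
\]
A forest starts with at most $n$ paths, and $n/q^{102}=o(n/d)$. So after $51$ rounds it has at most $(w(V)+o(n))/d$ paths. There are at most $\frac d2$ forests, which gives the stated total.

Finally, extend each remaining end $a$ by an unused edge to $U\cap Y_g^{52}$, choosing different vertices for the two ends of a path. This is possible because $a$ has at least $q^2t$ neighbors there, and~\eqref{eq:used} remains valid.
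\end{proof}

\subsection{The remaining edges}

\begin{claim}\label{clm:rest}
The edges outside the paths of Claim~\ref{clm:join} have a decomposition into $o(n)$ paths.
\end{claim}

\begin{proof}
Let $H$ be the graph formed by these edges. It contains all reserved edges. Since $d$ is even, all vertices outside $U$ are even in $H$.

Remove from $H$ the non-reserved edges at the exceptional vertices of Claim~\ref{clm:forests}. Then remove one reserved edge at each vertex outside $U$ that has become odd. This takes at most $3dne^{-q}=o(n)$ edges, which we use as paths of length $1$. Put $r=d/(2q^3)$. By (R1)--(R3), the graph $H$ now has these properties:
\begin{itemize}
\item each vertex outside $U$ is even, and has at least $r$ neighbors in $U$ and $O(d/q^5)$ neighbors outside $U$;
\item each vertex of $U$ has degree $O(d/q^2)$, and any two have $O(d/q^4)$ common neighbors outside $U$.
\end{itemize}

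At each vertex outside $U$, pair the incident edges so that every pair contains an edge going to $U$. Choose these pairings uniformly and independently. Following the pairs decomposes $H$ into trails of length at most $3$ whose ends lie in $U$ and whose other vertices do not. We call them \emph{hops}. A hop is a path or a triangle.

Given any bounded number of pairs, the remaining edges from a vertex to $U$ play symmetric roles. Hence, for $j\le1000$, any $j$ prescribed pairs all occur with probability at most $(2/r)^j$. By the same symmetry, an edge with no end in $U$ lies in a triangular hop with probability at most $1/r$. So the expected number of triangular hops is $O(n/q^2)$.

Fix $u\in U$ and a vertex $z\ne u$. Consider the hops that start at $u$ and have $z$ as their third or fourth vertex. Their sections from $u$ to $z$ are of three possible types:
\begin{itemize}
\item $(u,v,z)$ with $z\in U$: there are $O(d/q^4)$ candidates, each requiring one pair;
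\item $(u,v,v',z)$ with $z\in U$: there are $O(d^2/q^7)$ candidates, each requiring two pairs;
\item $(u,v,z)$ with $z\notin U$: there are $O(d/q^5)$ candidates, each requiring one pair.
\end{itemize}
The corresponding bounds $2/r$ and $(2/r)^2$ sum to $O(1/q)$ over all candidates. Distinct hops use distinct pairs. So there are at least $500$ such hops with probability $O(q^{-500})=O(d^{-5})$. In that event, discard all the hops with an end at $u$; there are at most $d$ of them. Only $O(nd^3)$ choices of $(u,z)$ have a candidate, so the expected number of hops discarded is $O(n/d)$.

Discard the triangles as well, and fix an outcome in which $o(n)$ hops are discarded. Each costs at most two paths. Now, for all $u\in U$ and $z\ne u$, at most $500$ of the hops with an end at $u$ contain $z$.

Suppose that $M>|U|$ hops remain, and view them as the edges of a multigraph on $U$. It has a subgraph of minimum degree at least $M/|U|$. Take a maximal path of $H$ that is a concatenation of hops of this subgraph, say $j$ of them, and let $u$ be one of its ends. Every hop of the subgraph at $u$ contains one of the at most $3j$ other vertices of the path. Hence $1500j\ge M/|U|$. Remove this path and repeat.

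Initially $M\le d|U|$, so after $O(|U|\log d)$ steps at most $|U|$ hops remain, and we take each as a path. By~\eqref{eq:global}, the total is $o(n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Claims~\ref{clm:join} and~\ref{clm:rest} give $p(G)\le\frac12w(V)+o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Let $\eta'>0$ be small in terms of $r$ and $\eta$. Each neighborhood $N(a)$ is $K_r$-free. By Tur\'an's theorem, the average of $|N(a')\setminus N(a)|$ over $a'\in N(a)$ is at least $\frac d{r-1}$. So at least $\eta'd$ neighbors $a'$ satisfy $|N(a)\cup N(a')|\ge(\frac r{r-1}-\eta')d$. Apply Lemma~\ref{lem:weights} with $\eta'$ and the constant weight $(\frac r{r-1}-\eta')^{-1}$.
\end{proof}

\section{There is no counterexample}\label{sec:none}

It remains to treat the reduced graphs that Lemma~\ref{lem:conf} allows.

\begin{lem}\label{lem:last}
If a reduced graph $G^*$ has neither configuration $(C_I)$ nor configuration $(C_{II})$, then $p(G^*)\le\frac{n^*}2$.
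\end{lem}

We first draw from Lemma~\ref{lem:weights} a statement about regular graphs.

\begin{claim}\label{clm:stable}
Let $H$ be a $d$-regular graph with $N$ vertices in which every family of disjoint cores covers at most $(1-20\eps)N$ vertices. Then $p(H)\le(\frac12-2\eps^2)N$.
\end{claim}

\begin{proof}
Take an inclusion-maximal family of disjoint cores, and let $W$ be its union. Put $\kappa=1/(1-4\eps^2)$. Give weight $\kappa$ to the vertices of $W$, and weight $\kappa/(1+\eps)$ to the others. Then
\[
w(V(H))\le\kappa(1-10\eps^2)N\le(1-6\eps^2)N.
\]

Let $a$ be a vertex. Every neighbor $a'$ with $|N(a')\setminus N(a)|\ge\eps d$ is good for $a$. Suppose that there are fewer than $\eps d$ such neighbors. Then the other neighbors of $a$ form a core $C$. By maximality, $C$ shares a vertex with a core $C'$ of our family. This vertex has at least $(1-2\eps)d$ neighbors in each of them, so $|C\cap C'|\ge(1-4\eps)d$. Hence $w(N(a))\ge\kappa(1-4\eps^2)d=d$, and all neighbors of $a$ are good.

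So every vertex has at least $\eps d$ good neighbors. Lemma~\ref{lem:weights} with $\eta=\eps^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
Take $d+2$ disjoint copies of $G^*$, and call the set of copies of a vertex $v$ its \emph{fiber}. If $v$ has degree $d-j$ in $G^*$, add a $j$-regular graph on its fiber. This is possible because $d+2$ is even. We obtain a $d$-regular graph $H$ with $N=(d+2)n^*$ vertices, in which $(d+2)D/2$ edges are new.

Two vertices of a core of $H$ have at least $(1-4\eps)d$ common neighbors. Two vertices in different copies and different fibers have at most two. So any two vertices of a core share a copy or a fiber, and therefore the core lies within one copy or within one fiber.

A fiber can contain a core only if $j\ge\frac d2$. Since $(C_I)$ does not occur, this holds for at most $2D/d\le\eps n^*$ fibers. Since $(C_{II})$ does not occur, disjoint cores within one copy cover at most $(1-21\eps)n^*$ vertices. So Claim~\ref{clm:stable} applies to $H$.

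Take a minimum path decomposition of $H$ and delete the new edges. Each deletion adds at most one path, and every resulting path lies within one copy. Hence
\[
p(G^*)\le\Big(\frac12-2\eps^2\Big)n^*+\frac D2\le\frac{n^*}2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ceil} and~\ref{thm:floor}]
For odd degrees, both statements follow from Theorem~\ref{thm:lovasz}. For large even degrees, Lemmas~\ref{lem:conf} and~\ref{lem:last} show that no counterexample exists, which proves Theorem~\ref{thm:floor}. Finally, Claim~\ref{clm:pocket} gives $p(K_{d+1})\le\frac d2+1=\lceil\frac{d+1}2\rceil$, and Theorem~\ref{thm:ceil} follows.
\end{proof}

\end{document}
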